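\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newcommand{\Var}{\mathrm{Var}}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\lloc}{\vDash_{\mathrm{loc}}}
\newcommand{\ii}[2]{\overline{#1}(#2)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{ednote}
  {\par\medskip\noindent\begingroup\small\setlength{\leftskip}{1.1em}%
   \textsc{Note.}\ \ignorespaces}
  {\par\endgroup\medskip}

\begin{document}

\title{A direct proof of global completeness for basic matching logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

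\begin{abstract}\noindent
\emph{Basic} matching logic has element variables, an existential quantifier
and set-valued symbols, but no definedness. Chen and Ro\c{s}u recently showed
that, with one sort and no fixpoints, its Hilbert system is \emph{globally
complete}: $\Gamma\vDash\varphi$ iff $\Gamma\vdash\varphi$, for every finitary
signature and every theory $\Gamma$. Their proof assumes the strong local
completeness theorem, localizes $\Gamma$, and converts a local countermodel
into a global one. We give a short proof from the axioms alone. It constructs
a single Henkin set, reads all other worlds off that set through application
contexts, and verifies the resulting model by one induction on patterns.
Strong local completeness is not assumed, and follows from the same argument.
\end{abstract}

\maketitle

%% ================================================================
\section{Introduction}\label{sec:intro}

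Matching logic \cite{Rosu2017} specifies a programming language by a set
$\Gamma$ of patterns, each required to match every element of a model. The
facts that follow from such a specification are its \emph{global}
consequences, and one wants the Hilbert system of \cite{ChenRosu2019} to derive
all of them. It does so when $\Gamma$ provides a definedness symbol
\cite[Thm.~15]{ChenRosu2019}. The case without definedness remained open until
Chen and Ro\c{s}u proved, for one sort and no fixpoints, that
\[
  \Gamma\vDash\varphi \iff \Gamma\vdash\varphi
\]
for all signatures, theories and patterns \cite[Cor.~15]{ChenRosu2026}. This is
the main theorem of their paper, and we prove it here in the same generality.

The only earlier proof we know has two layers. The lower one is strong local
completeness \cite{ChenRosu2019TR}, \cite[Thm.~3.8]{Chen2023}, which extends the
canonical-model argument of Blackburn and Tzakova for hybrid logic
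\cite{BlackburnTzakova1998}. That argument needs two constructions of witnessed
maximal consistent sets, one for the root and a more delicate one for
successors, where no fresh witnesses are left. (See \cite{Ericson2026} for the
difference between them.) The upper layer, in \cite{ChenRosu2026}, cites this
result and extends it to uncountable signatures by first-order compactness. It
then prefixes $\Gamma$ with all strings of boxes, takes a local countermodel to
the boxed theory, and replaces it by two copies of a generated submodel. Two
further inductions on patterns justify the replacement.

We replace both layers by one construction, which rests on two observations.
First, \emph{the root already contains the witnesses for every other world}.
An existential quantifier can be pulled out of any application context, so a
quantifier that occurs under a context is witnessed at the root. Each world
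that we need is therefore given by an explicit formula
(Lemma~\ref{lem:existence}), and no second Henkin construction takes place. If
consistency is taken relative to $\Gamma$, every such world contains the
theorems of $\Gamma$, so boxes are unnecessary too. Second, \emph{names need
only be related to points}. A name that occurs in none of these worlds may
stand for any point in a second copy of them. When the truth lemma is stated
for this relation (Lemma~\ref{lem:truth}), it applies to the doubled model
directly, and truth never has to be transferred from one model to another.

Several ingredients are borrowed. The doubling is the idea of
\cite{ChenRosu2026}. Behind it is the observation of Blackburn and Seligman
\cite[Prop.~4.4]{BlackburnSeligman1995} that $\exists$ cannot distinguish the
points outside a generated submodel. Witnessed sets are due to Henkin
\cite{Henkin1949}, and the use of the Barcan and singleton axioms to control
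them in a modal language follows \cite{BlackburnTzakova1998,ChenRosu2019TR}.
Reading a model off one maximal consistent set is standard in hybrid logics
that have the satisfaction operator $@$
\cite[\S7.3]{BlackburnDeRijkeVenema2001},
\cite{LeusteanMoangaSerbanuta2019}. Nested diamonds serve as a substitute for a
missing global modality in \cite{GargovGoranko1993}. Our contribution is the
way these devices are combined, which removes the successor construction, the
localization and both transfer lemmas.

Section~\ref{sec:system} recalls the system. Section~\ref{sec:worlds} contains
the Henkin construction and a lemma about contexts, Section~\ref{sec:model}
builds the model, and Section~\ref{sec:complete} deduces completeness.
Section~\ref{sec:conclusions} compares the two proofs. No result from the
literature is used in the argument.

%% ================================================================
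\section{The system}\label{sec:system}

\subsection*{Syntax}
Let $\Sigma$ be a set of any cardinality, whose members are \emph{symbols} of
finite arity $n\ge0$, and let $\Var$ be a countably infinite set of variables.
The \emph{patterns} are
\[
  \varphi ::= x \mid \sigma(\varphi_1,\ldots,\varphi_n) \mid
  \varphi_1\to\varphi_2 \mid \bot \mid \exists x.\,\varphi .
\]
We use the classical abbreviations $\neg,\top,\wedge,\vee,\forall$. An empty
conjunction is $\top$ and an empty disjunction is $\bot$. The substitution
$\varphi[y/x]$ of $y$ for the free occurrences of $x$ is written only when it
causes no capture. \emph{Application contexts} are given by
$C::=\square\mid\sigma(\varphi_1,\ldots,C,\ldots,\varphi_n)$, and $C[\varphi]$
is the result of filling the hole $\square$ with $\varphi$.

\subsection*{Models and denotations}
A \emph{model} consists of a set $M\ne\varnothing$ and a subset
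$\sigma_M(m_1,\ldots,m_n)\subseteq M$ for every $n$-ary $\sigma$ and all
$m_1,\ldots,m_n\in M$. Under a valuation $\rho:\Var\to M$, patterns denote
subsets of $M$:
\begin{gather*}
  \ii{\rho}{x}=\{\rho(x)\},\qquad \ii{\rho}{\bot}=\varnothing,\qquad
  \ii{\rho}{\varphi\to\psi}=(M\setminus\ii{\rho}{\varphi})\cup\ii{\rho}{\psi},\\
  \ii{\rho}{\sigma(\varphi_1,\ldots,\varphi_n)}
   =\bigcup\{\sigma_M(m_1,\ldots,m_n)\mid m_j\in\ii{\rho}{\varphi_j}
     \text{ for all } j\},\\
  \ii{\rho}{\exists x.\,\varphi}=\bigcup_{m\in M}\ii{\rho[m/x]}{\varphi}.
\end{gather*}
For a set $\Delta$ of patterns, $\ii{\rho}{\Delta}$ is the set of points of $M$
that lie in $\ii{\rho}{\delta}$ for all $\delta\in\Delta$.

\begin{definition}[consequence]\label{def:consequence}
Write $M\vDash\varphi$ if $\ii{\rho}{\varphi}=M$ for all $\rho$, and
$M\vDash\Gamma$ if this holds for all members of $\Gamma$. \emph{Global}
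consequence $\Gamma\vDash\varphi$ means that $M\vDash\Gamma$ implies
$M\vDash\varphi$ for all $M$. \emph{Local} consequence $\Delta\lloc\varphi$
means that $\ii{\rho}{\Delta}\subseteq\ii{\rho}{\varphi}$ for all $M$ and
$\rho$.
\end{definition}

Patterns are allowed to have free variables throughout.

\subsection*{Proof system}
We write $\Gamma\vdash\varphi$ if $\varphi$ has a finite derivation from
members of $\Gamma$ by the following axioms and rules. They are those of
\cite{ChenRosu2019}, in the form and with the numbering of \cite{ChenRosu2026}.
In (5)--(8) one argument of $\sigma$ is displayed and the others stay fixed.
\begin{enumerate}[leftmargin=3em,itemsep=.2em,label=\textbf{(\arabic*)}]
\item Every instance of a propositional tautology.
\item From $\varphi$ and $\varphi\to\psi$ infer $\psi$.
\item $\varphi[y/x]\to\exists x.\,\varphi$.
\item From $\varphi\to\psi$ infer $(\exists x.\,\varphi)\to\psi$, if
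  $x\notin\FV(\psi)$.
\item $\sigma(\ldots,\bot,\ldots)\to\bot$.
\item $\sigma(\ldots,\varphi\vee\psi,\ldots)\to
  \sigma(\ldots,\varphi,\ldots)\vee\sigma(\ldots,\psi,\ldots)$.
\item $\sigma(\ldots,\exists x.\,\varphi,\ldots)\to
  \exists x.\,\sigma(\ldots,\varphi,\ldots)$, if $x$ is not free in the other
  arguments.
\item From $\varphi\to\psi$ infer
  $\sigma(\ldots,\varphi,\ldots)\to\sigma(\ldots,\psi,\ldots)$.
\item $\exists x.\,x$.
\item $C_1[x\wedge\varphi]\to\neg C_2[x\wedge\neg\varphi]$, for application
  contexts $C_1,C_2$.
\end{enumerate}
Steps by (1) and (2) will usually be left implicit. Allowing (3) to rename
bound variables only adds valid axioms, so our results cover that reading of
the system as well.

\begin{lemma}[soundness, {\cite[Thm.~13]{ChenRosu2019}}]\label{lem:sound}
If $\Gamma\vdash\varphi$ then $\Gamma\vDash\varphi$.
\end{lemma}

\begin{proof}
Fix $M\vDash\Gamma$ and induct on the derivation. Items (1)--(4) are checked at
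each point as in first-order logic. Items (5)--(8) hold because a symbol
preserves arbitrary unions in each argument, and (9) holds because $M$ is the
union of its singletons. In (10), one of $x\wedge\varphi$ and
$x\wedge\neg\varphi$ denotes $\varnothing$, and so does any context applied to
it.
\end{proof}

\begin{lemma}[substitution]\label{lem:sub}
If $\Gamma\vdash\varphi$ then $\Gamma\vdash\varphi[y/x]$.
\end{lemma}

\begin{proof}
From $\neg\varphi\to\bot$, rule (4) gives $(\exists x.\,\neg\varphi)\to\bot$.
Combine this with the instance $\neg\varphi[y/x]\to\exists x.\,\neg\varphi$ of
(3).
\end{proof}

%% ================================================================
\section{Names and worlds}\label{sec:worlds}

Fix a theory $\Gamma$. Let $\kappa=\max(|\Sigma|,\aleph_0)$, and add to the
language a set $P$ of $\kappa$ new variables $b,c,\ldots$, called \emph{names}.
The axioms and rules, and hence Lemma~\ref{lem:sub}, apply to the larger
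language. No new name-free pattern becomes derivable from $\Gamma$, since the
finitely many names in a derivation can be replaced by distinct members of
$\Var$ that do not occur in it.

A \emph{sentence} is a pattern whose free variables are names and whose
quantifiers bind members of $\Var$. There are $\kappa$ sentences. From now on
the side arguments of every context are sentences. For name-free $\varphi$ and
$s:\Var\to P$, let $\varphi^s$ be the sentence obtained by replacing each free
$x$ by $s(x)$. Applying Lemma~\ref{lem:sub} one variable at a time gives
\begin{equation}\label{eq:sub}\tag{$*$}
  \Gamma\vdash\varphi\ \Longrightarrow\ \Gamma\vdash\varphi^s,
  \qquad\text{and conversely if $s$ is injective.}
\end{equation}
In the converse there is no capture, because $s(x)$ occurs only where $x$ was
free.

\begin{definition}[worlds]\label{def:world}
A set $X$ of sentences is \emph{consistent} if $\Gamma\nvdash\neg\bigwedge X_0$
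for every finite $X_0\subseteq X$. It is \emph{complete} if it contains $\psi$
or $\neg\psi$ for every sentence $\psi$. It is \emph{witnessed} if
$\exists x.\,\psi\in X$ implies $\psi[b/x]\in X$ for some name $b$. A
\emph{world} is a set with all three properties.
\end{definition}

By propositional reasoning, a world $u$ contains every sentence derivable from
$\Gamma$, omits $\bot$, and contains a sentence $\psi\to\chi$ iff
$\psi\notin u$ or $\chi\in u$. By (3), it contains $\exists x.\,\psi$ iff it
contains some $\psi[b/x]$. By (9), it contains a name.

\begin{lemma}[Henkin]\label{lem:henkin}
If $X$ is consistent and $\kappa$ names do not occur in $X$, then $X$ is
contained in a world.
\end{lemma}

\begin{proof}
List the existential sentences as $\exists x_\alpha.\,\psi_\alpha$ for
$\alpha<\kappa$. Recursively choose distinct names $b_\alpha$ that occur neither
in $X$ nor in any $\psi_\beta$ with $\beta\le\alpha$, and put
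$h_\alpha:=(\exists x_\alpha.\,\psi_\alpha)\to\psi_\alpha[b_\alpha/x_\alpha]$.

Suppose $X\cup\{h_\alpha\mid\alpha<\kappa\}$ is inconsistent, and take a
minimal inconsistent finite subset. It contains some $h_\alpha$. Take the
largest such $\alpha$, drop the subscript, and let $\chi$ be the conjunction of
the other members. Then $\Gamma\vdash h\to\neg\chi$, so $\Gamma$ derives both
\[
  (\neg\exists x.\,\psi)\to\neg\chi
  \qquad\text{and}\qquad
  \psi[b/x]\to\neg\chi .
\]
The name $b$ occurs in neither $\psi$ nor $\chi$. Substituting $x$ for $b$ in
the second pattern therefore gives $\psi\to\neg\chi$, and (4) gives
$(\exists x.\,\psi)\to\neg\chi$. Hence $\Gamma\vdash\neg\chi$, against
minimality.

By Zorn's lemma, $X\cup\{h_\alpha\mid\alpha<\kappa\}$ has a maximal consistent
extension. It is complete by maximality and witnessed because it contains every
$h_\alpha$.
\end{proof}

\begin{lemma}[contexts]\label{lem:context}
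Let $u$ be a world and $C$ a context, and let $\psi$, the $\chi_j$ and
$\exists x.\,\chi$ be sentences.
\begin{enumerate}[leftmargin=2.6em,itemsep=.15em,label=\textup{(\roman*)}]
\item If $C[\psi]\in u$ and $\Gamma\vdash\psi\to\chi_1\vee\cdots\vee\chi_k$,
  where $k\ge0$, then $C[\chi_j]\in u$ for some $j$.
\item If $C[\psi\wedge\exists x.\,\chi]\in u$, then
  $C[\psi\wedge\chi[b/x]]\in u$ for some name $b$.
\item If $C[\psi]\in u$, then $C[b\wedge\psi]\in u$ for some name $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Induction on $C$, using (8) followed by (5) or (6), gives
$\Gamma\vdash C[\psi]\to C[\chi_1]\vee\cdots\vee C[\chi_k]$.

(ii) By (3), $\vdash\chi\to(\psi\to\exists x.\,(\psi\wedge\chi))$, so (4) yields
$\vdash(\psi\wedge\exists x.\,\chi)\to\exists x.\,(\psi\wedge\chi)$. Induction
on $C$, using (8) followed by (7), gives
$\vdash C[\psi\wedge\exists x.\,\chi]\to\exists x.\,C[\psi\wedge\chi]$. The side
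conditions hold since $x$ is not free in any sentence. Now use that $u$ is
witnessed.

(iii) By (9) and (i), $C[\psi\wedge\exists x.\,x]\in u$. Apply (ii), and then
(i) to swap the conjuncts.
\end{proof}

%% ================================================================
\section{One world determines the model}\label{sec:model}

\subsection*{Idea of the proof}
Fix a world $w$, the \emph{root}. If $C[b\wedge\chi]\in w$ for some context
$C$, then the root asserts that $\chi$ holds at a point called $b$. Axiom (10)
makes these assertions agree across contexts, and Lemma~\ref{lem:context}
shows that together they form a world. Some names may be out of reach of every
context. The root then asserts that there are further points, and these must
also satisfy $\Gamma$. Following \cite{ChenRosu2026}, we obtain them from a
second copy of the worlds already at hand.

\begin{definition}[visibility]\label{def:visible}
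A sentence $\psi$ is \emph{visible} if $C[\psi]\in w$ for some context $C$. Let
$W$ be the set of worlds all of whose members are visible.
\end{definition}

Taking $C=\square$ shows that $w\in W$. We use three properties of visibility.
They follow, in order, from Lemma~\ref{lem:context}(i) for $w$, from the fact
that contexts compose, and from (10).
\begin{enumerate}[leftmargin=3.2em,itemsep=.15em,label=(V\arabic*)]
\item If $\psi$ is visible and $\Gamma\vdash\psi\to\chi_1\vee\cdots\vee\chi_k$
  for sentences $\chi_j$, then some $\chi_j$ is visible.
\item If $C[\psi]\in u\in W$, then $\psi$ is visible.
\item For a name $b$, the sentences $b\wedge\psi$ and $b\wedge\neg\psi$ are not
  both visible.
\end{enumerate}

\begin{lemma}[existence]\label{lem:existence}
Let $u\in W$ and let $\psi$ be a sentence. Then $C[\psi]\in u$ iff there are a
name $b$ and a world $v\in W$ with $C[b]\in u$ and $b,\psi\in v$.
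\end{lemma}

\begin{proof}
($\Rightarrow$) By Lemma~\ref{lem:context}(iii), $C[b\wedge\psi]\in u$ for some
$b$. Then $C[b]\in u$ by Lemma~\ref{lem:context}(i), and $b\wedge\psi$ and $b$
are visible by (V2). Put
\[
  v:=\{\chi\mid b\wedge\chi\text{ is visible}\}.
\]
By (V1), $v$ contains $b$ and $\psi$, and all its members are visible. It
remains to see that $v$ is a world. It is complete by (V1) applied to
$b\to(b\wedge\chi)\vee(b\wedge\neg\chi)$. It is witnessed by
Lemma~\ref{lem:context}(ii) for $w$. For consistency, suppose
$\Gamma\vdash\neg(\chi_1\wedge\cdots\wedge\chi_k)$. Then
$\Gamma\vdash b\to\bigvee_j(b\wedge\neg\chi_j)$, so some $b\wedge\neg\chi_j$ is
visible by (V1), and $\chi_j\notin v$ by (V3).

($\Leftarrow$) Since $\vdash b\to\psi\vee(b\wedge\neg\psi)$,
Lemma~\ref{lem:context}(i) puts $C[\psi]$ or $C[b\wedge\neg\psi]$ in $u$. The
second would make $b\wedge\neg\psi$ visible by (V2). This is excluded by (V3),
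as $b\wedge\psi\in v$ is visible.
\end{proof}

\begin{definition}[the model]\label{def:model}
Let $I:=\{0\}$ if every name belongs to a member of $W$, and $I:=\{0,1\}$
otherwise. Let $M:=W\times I$, and call $W\times\{i\}$ \emph{sheet}~$i$. Put
$(u,i)\in\sigma_M(m_1,\ldots,m_n)$ iff there are worlds $v_j\in W$ and names
$b_j\in v_j$ such that
\[
  m_j=(v_j,i)\ \text{ for all } j
  \qquad\text{and}\qquad
  \sigma(b_1,\ldots,b_n)\in u .
\]
For $i\in I$, a name $b$ \emph{fits} a point $m\in M$ on sheet $i$, written
$b\sim_i m$, if
\[
  b\in u\iff m=(u,i)\qquad\text{for all } u\in W .
\]
\end{definition}

\begin{lemma}[back and forth]\label{lem:fit}
On each sheet $i$, every name fits some point of $M$, and every point of $M$ is
fitted by some name.
\end{lemma}

\begin{proof}
A name $b$ lies in at most one member of $W$. Indeed, two distinct worlds
disagree on some $\psi$, so if both contained $b$ then $b\wedge\psi$ and
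$b\wedge\neg\psi$ would be visible, against (V3). Hence a name in $u\in W$ fits
$(u,i)$. As every world contains a name, this covers all points of sheet $i$.
A name that lies in no member of $W$ fits every point outside sheet $i$. By the
choice of $I$, such names exist exactly when such points do.
\end{proof}

\begin{lemma}[truth]\label{lem:truth}
Let $i\in I$, and let $s:\Var\to P$ and $\rho:\Var\to M$ satisfy
$s(x)\sim_i\rho(x)$ for all $x$. Then for every name-free pattern $\psi$ and
every $u\in W$,
\[
  (u,i)\in\ii{\rho}{\psi}\iff\psi^s\in u .
\]
\end{lemma}

\begin{proof}
Fix $i$ and induct on $\psi$, for all $s$, $\rho$ and $u$ at once. The case of
a variable is the definition of $\sim_i$. The cases $\bot$ and $\to$ hold
because $u$ is a world.

\emph{Symbol.} By Definition~\ref{def:model} and the induction hypothesis,
$(u,i)\in\ii{\rho}{\sigma(\psi_1,\ldots,\psi_n)}$ iff there are names $b_j$ and
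worlds $v_j\in W$ with
\[
  \sigma(b_1,\ldots,b_n)\in u
  \qquad\text{and}\qquad
  b_j,\psi_j^s\in v_j\ \text{ for all } j .
\]
This is equivalent to $\sigma(\psi_1^s,\ldots,\psi_n^s)\in u$, by
Lemma~\ref{lem:existence} applied for $j=1,\ldots,n$ to the context
$\sigma(b_1,\ldots,b_{j-1},\square,\psi_{j+1}^s,\ldots,\psi_n^s)$. For $n=0$
both conditions say that $\sigma\in u$.

\emph{Existential.} Whenever $b\sim_i m$, the induction hypothesis applies to
$s[b/x]$ and $\rho[m/x]$. So Lemma~\ref{lem:fit} gives
\[
  (u,i)\in\ii{\rho[m/x]}{\psi}\ \text{ for some } m\in M
  \iff
  \psi^{s[b/x]}\in u\ \text{ for some } b\in P .
\]
The left side says that $(u,i)\in\ii{\rho}{\exists x.\,\psi}$. Since $u$ is a
world, the right side says that $(\exists x.\,\psi)^s\in u$.
\end{proof}

\begin{ednote}
Both values of $I$ are needed. If $\Sigma=\varnothing$, the only context is
$\square$ and $W=\{w\}$. A root containing some $\neg b$ then calls for two
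points, whereas the theory $\{\forall x.\,x\}$ allows only one.
\end{ednote}

%% ================================================================
\section{Completeness}\label{sec:complete}

In this section all given patterns are in the original, name-free language.

\begin{theorem}[model existence]\label{thm:model}
Let $\Gamma$ and $\Delta$ be sets of patterns with
$\Gamma\nvdash\neg\bigwedge\Delta_0$ for every finite
$\Delta_0\subseteq\Delta$. Then there are a model $M\vDash\Gamma$ and a
valuation $\rho_0$ with $\ii{\rho_0}{\Delta}\ne\varnothing$.
\end{theorem}

\begin{proof}
Choose an injection $s_0:\Var\to P$ that omits $\kappa$ names. By
\eqref{eq:sub} the set $\{\delta^{s_0}\mid\delta\in\Delta\}$ is consistent, so
Lemma~\ref{lem:henkin} extends it to a world $w$. Let $M$ be the model with
root $w$.

By Lemma~\ref{lem:fit}, choose $\rho_0$ with $s_0(x)\sim_0\rho_0(x)$ for all
$x$. Lemma~\ref{lem:truth} gives $(w,0)\in\ii{\rho_0}{\Delta}$.

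Now let $\gamma\in\Gamma$, let $\rho$ be any valuation, and let $(u,i)\in M$.
By Lemma~\ref{lem:fit}, choose $s$ with $s(x)\sim_i\rho(x)$ for all $x$. By
\eqref{eq:sub} we have $\Gamma\vdash\gamma^s$, so $\gamma^s\in u$, and
Lemma~\ref{lem:truth} gives $(u,i)\in\ii{\rho}{\gamma}$. Thus $M\vDash\Gamma$.
\end{proof}

\begin{corollary}[global completeness]\label{cor:main}
For every one-sorted finitary signature, every set $\Gamma$ of patterns and
every pattern $\varphi$,
\[
  \Gamma\vDash\varphi\iff\Gamma\vdash\varphi .
\]
\end{corollary}

\begin{proof}
($\Leftarrow$) is Lemma~\ref{lem:sound}. If $\Gamma\nvdash\varphi$, then
Theorem~\ref{thm:model} applies to $\Delta=\{\neg\varphi\}$ and gives
$M\vDash\Gamma$ with $M\nvDash\varphi$.
\end{proof}

The one-sorted local completeness theorem of \cite{ChenRosu2019TR,Chen2023},
which is input~(L) in \cite{ChenRosu2026}, is another special case.

\begin{corollary}[strong local completeness]\label{cor:local}
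If $\Delta\lloc\varphi$, then $\vdash(\bigwedge\Delta_0)\to\varphi$ for some
finite $\Delta_0\subseteq\Delta$.
\end{corollary}

\begin{proof}
Otherwise Theorem~\ref{thm:model} applies to the empty theory and
$\Delta\cup\{\neg\varphi\}$. It gives a point of $\ii{\rho_0}{\Delta}$ outside
$\ii{\rho_0}{\varphi}$.
\end{proof}

%% ================================================================
\section{Conclusions and future work}\label{sec:conclusions}

\subsection*{Relation to the earlier proof}
The table shows what becomes of each step in the earlier route to
Corollary~\ref{cor:main}. The first three rows make up the local completeness
theorem that \cite{ChenRosu2026} assumes, and the rest are the steps of that
paper.

\begin{center}
\small
\begin{tabular}{@{}ll@{}}
\toprule
\textbf{Earlier proof} & \textbf{This proof}\\
\midrule
Henkin construction of the root & Lemma~\ref{lem:henkin}\\
construction of witnessed successors & explicit formula,
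  Lemma~\ref{lem:existence}\\
truth lemma for the local model & Lemma~\ref{lem:truth}, for the final model\\
standard translation and compactness & not needed\\
boxes, necessitation and the localized theory & not needed\\
double cover & Definition~\ref{def:model} and Lemma~\ref{lem:fit}\\
locality lemma (induction on patterns) & not needed\\
two-copy lemma (induction on patterns) & not needed\\
\bottomrule
\end{tabular}
\end{center}

The earlier route also yields a semantic localization theorem
\cite[Thm.~13]{ChenRosu2026}, which is of independent interest. We neither use
nor reprove it, and we do not treat the incompleteness results of that paper.

\subsection*{Where the hypotheses are used}
Global completeness fails when sorts or nominals are added
\cite[\S\S8--9]{ChenRosu2026}, and the construction shows where each extension
interferes. With several sorts, $W$ may contain no world of some sort. A second
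sheet then supplies no point for the names of that sort, and
Lemma~\ref{lem:fit} fails. With nominals, Definition~\ref{def:model} need not
produce a legal model, since a constant that holds on one sheet also holds on
the other.

\subsection*{Mechanization}
Chen and Ro\c{s}u ask for a machine-checked proof of Corollary~\ref{cor:main}
that does not assume local completeness \cite[\S10]{ChenRosu2026}. The present
argument has not been mechanized, but it seems suited to the task. Fresh
witnesses are chosen only in Lemma~\ref{lem:henkin}, so the successor
construction, which was the last obstacle in the hybrid-logic formalization of
\cite{Ericson2026}, does not arise.

%% ================================================================
\end{document}
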